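# A covariance approach to threshold θ ≥ 2 contact processes on homogeneous trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontes and Schonmann proved that the threshold $\theta\ge2$ contact process on a homogeneous tree of large degree $b+1$ has a discontinuous transition. Their main result is a dichotomy for infection rates $\lambda\le A/b$: started from a product measure, the density is either at least of order $1/b$ on average or decays like $e^{-t}$. We give a short proof. Harris' inequality shows that spins at distance $k$ have covariance at most $b(8\lambda)^k\rho_t^{3/2}$, where $\rho_t$ is the density. This yields a closed differential inequality for $\rho_t$, from which the dichotomy follows, with explicit constants and without time averaging. The same estimate gives $b\lambda_{\rm c}=\Phi_\theta+O(b^{-1/2})$. A counting argument recovers their results for large $\lambda$.

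*Subject classification:* Primary 60K35.

*Keywords:* threshold contact process, homogeneous trees, positive correlations, discontinuous transition, critical density.

## 1. Introduction and results

### 1.1 Preliminaries

Fix integers $b\ge2$ and $\theta\ge2$. Let $\mathbb T_b$ be the tree in which every site has $\kappa=b+1$ neighbors, and let $0$ be one of its sites. We identify a configuration $\eta\in\{0,1\}^{\mathbb T_b}$ with its set of occupied sites, and write
$$
N_v(\eta)=\sum_{u\sim v}\eta(u),\qquad I_v(\eta)=(1-\eta(v))\,\mathbf 1\{N_v(\eta)\ge\theta\}.
$$
The threshold $\theta$ contact process $(\eta_t)$ with infection rate $\lambda\ge0$ is the spin system with the following transitions at each site $v$:

- $1\to0$ at rate $1$;
- $0\to1$ at rate $\lambda I_v(\eta_t)$.

We use the basic theory of attractive spin systems as found in [Lig1], including the Feller property and monotone couplings. In particular, the process is stochastically increasing in $\lambda$ and in the initial configuration.

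Unless stated otherwise, $\eta_0$ has the product law with density $p$. The law of $\eta_t$ is then invariant under the automorphisms of the tree. The density $\rho_t=\rho^p_t=\mathbb P(\eta_t(0)=1)$ is continuously differentiable, and
$$
\rho_t'=-\rho_t+\lambda\,\mathbb E\, I_0(\eta_t). \tag{1.1}
$$
The process *dies out* from density $p$ if $\rho_t^p\to0$, and *survives* otherwise. Set
$$
\lambda_{\rm c}=\sup\{\lambda:\rho^1_t\to0\},\qquad p_{\rm c}(\lambda)=\sup\{p:\rho^p_t\to0\}.
$$
Requiring exponentially fast convergence in these definitions gives $\lambda_{\exp}\le\lambda_{\rm c}$ and $p_{\exp}(\lambda)\le p_{\rm c}(\lambda)$. Both critical densities are nonincreasing in $\lambda$, and we denote their limits by $p_{\exp}(\infty)$ and $p_{\rm c}(\infty)$.

The only further result on particle systems that we need is the following ([Har]; see [Lig1], Section II.2).

**Harris' inequality.** *If an attractive finite-range spin system starts from a product measure, then* $\operatorname{Cov}(f(\eta_t),g(\eta_t))\ge0$ *for all $t\geq 0$ and all increasing functions $f,g$ of finitely many spins.*

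We will apply it through the observation that
$$
N_v-I_v\ \text{ is an increasing function of }\eta. \tag{1.2}
$$
Indeed, occupying a neighbor of $v$ adds $1$ to $N_v$ and at most $1$ to $I_v$, while occupying $v$ cannot increase $I_v$.

### 1.2 The mean-field model

Let $\mathrm{Bin}(n,x,\theta)$ and $\mathrm{Poisson}(\gamma,\theta)$ be the probabilities that a binomial $(n,x)$ variable and a Poisson variable of mean $\gamma$, respectively, are at least $\theta$. If a site and its $n$ neighbors had independent spins, (1.1) would become
$$
x_t'=-x_t+\lambda(1-x_t)\,\mathrm{Bin}(n,x_t,\theta).
$$
For $n\ge\theta$, the function $(1-x)\mathrm{Bin}(n,x,\theta)/x$ is positive on $(0,1)$ and tends to $0$ at both ends. So there is a least $\lambda$, denoted $\lambda_{\rm c}^{\rm MF}(n)$, for which
$$
\lambda(1-x)\,\mathrm{Bin}(n,x,\theta)\ge x\quad\text{for some }x\in(0,1). \tag{1.3}
$$
For $\lambda\ge\lambda_{\rm c}^{\rm MF}(n)$, let $p_{\rm c}^{\rm MF}(n,\lambda)$ be the least such $x$. For $n<\theta$ set $\lambda_{\rm c}^{\rm MF}(n)=\infty$.

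For large $n$ the relevant constant is
$$
\Phi_\theta=\inf_{\gamma>0}\frac{\gamma}{\mathrm{Poisson}(\gamma,\theta)}.
$$
The ratio diverges at $0$ and at $\infty$, so the infimum is attained at some $\gamma_*>0$. Clearly $\gamma_*\le\Phi_\theta$.

### 1.3 Results for the process on homogeneous trees

Each statement below contains the statement with the same number in the arXiv version of Fontes and Schonmann [FS1]. The main one is Theorem 2. We begin with a criterion for survival.

**Theorem 1.** *If $x\in(0,1)$ and $\frac{\lambda}{1+\lambda}\mathrm{Bin}(b,x,\theta)>x$, then $\rho^x_t\ge x$ for all $t\ge0$. Consequently, if $\lambda_{\rm c}^{\rm MF}(b)<1$, then for every $\lambda\ge\lambda_{\rm c}^{\rm MF}(b)/(1-\lambda_{\rm c}^{\rm MF}(b))$ we have*
$$
\lambda_{\rm c}\le\lambda\qquad\text{and}\qquad p_{\rm c}(\lambda)\le p_{\rm c}^{\rm MF}\big(b,\lambda/(1+\lambda)\big)<1.
$$

**Theorem 2.** *Let $A>0$ and $b\ge\max\{2,(8A)^5\}$. For each $\lambda\in[0,A/b]$ and $p\in[0,1]$, exactly one of the following holds:*
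$$
\rho^p_t\ge\frac1{2Ab}\quad\text{for all }t\ge0; \tag{1.4}
$$
$$
\text{there is } C<\infty \text{ such that }\ \rho^p_t\le Ce^{-t}\quad\text{for all }t\ge0. \tag{1.5}
$$
*The set $\mathcal D_A$ of pairs $(\lambda,p)$ satisfying (1.5) is relatively open in $[0,A/b]\times[0,1]$.*

In [FS1] the first alternative reads $\liminf_{T\to\infty}T^{-1}\int_0^T\rho^p_t\,dt\ge\delta/b$. This follows from (1.4), with $\delta=1/(2A)$.

**Corollary 1.** *Let $A>\Phi_\theta$ and let $b$ be sufficiently large. Then $0<\lambda_{\exp}=\lambda_{\rm c}<A/b$. For every $\lambda\in[\lambda_{\rm c},A/b]$,*
$$
\frac1{2Ab}\le p_{\exp}(\lambda)=p_{\rm c}(\lambda)\le\frac\lambda{1+\lambda},
$$
*and the process survives from density $p_{\rm c}(\lambda)$. In particular, it survives at $\lambda_{\rm c}$.*

The next theorem adds an error term to the limit found in [FS1].

**Theorem 3.** *For fixed $\theta$, as $b\to\infty$, both $b\lambda_{\exp}$ and $b\lambda_{\rm c}$ equal $\Phi_\theta+O(b^{-1/2})$.*

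The last two theorems concern large $\lambda$. The mean-field critical density tends to $0$ in this regime, but the one on the tree does not.

**Theorem 4.** *If $p\le(22\kappa)^{-\theta/(\theta-1)}$, then $\rho^p_t\le e^{-t}$ for all $\lambda\ge0$ and $t\ge0$. Hence $p_{\rm c}(\infty)\ge p_{\exp}(\infty)>0$.*

**Theorem 5.** *For fixed $\theta$,*
$$
22^{-\theta/(\theta-1)}\le\liminf_{b\to\infty}b^{\theta/(\theta-1)}p_{\exp}(\infty)\le\limsup_{b\to\infty}b^{\theta/(\theta-1)}p_{\rm c}(\infty)\le(\theta!)^{1/(\theta-1)}.
$$

### 1.4 Related previous results

The proof of Theorem 2 in [FS1] first establishes a dichotomy for an auxiliary process in which one spin is frozen. It then transfers the dichotomy to the original process. The transfer uses time averages, a comparison with the linear contact process, and results on the second critical point of that process on trees ([Lig2], Part I, Theorems 4.1 and 4.65). Theorem 3 is then obtained from Theorems 1 and 2 and another frozen process. Here Lemma 1 replaces the frozen processes and the contact process theory. We know of no other proof of Theorem 2.

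We keep two ideas from [FS1] for the last step. One is to improve a first exponential decay rate to the rate $1$ by reusing the differential inequality. The other is to deduce openness from a finite-time condition. The comparison with an oriented tree in Section 2 and the use of bootstrap percolation in Section 4 are also from [FS1]. Their Theorem 6, on oriented trees, already has a short proof, and we do not revisit it.

For a discrete-time version of the model, Chatterjee and Durrett [CD] proved that the transition is discontinuous on trees of any degree at least $\theta+2$. They used isoperimetric estimates on random regular graphs. Nam [Nam] extended their random graph results to other degree distributions. Neither paper gives Theorem 2. The clusters of bootstrap percolation on trees are studied further in [FS2].

Several of our tools are standard. Bounding general covariances of positively correlated variables by covariances of linear functions goes back to Newman [New]. Geometric weights on trees are familiar from Pemantle's work on the contact process [Pem]. Lemma 2 combines an estimate of the type proved by Boutsikas and Koutras [BK] with Le Cam's Poisson approximation [LeC]. The edge count (4.1) appears in Riedl [Rie]. The confinement property in Lemma 3 is the tree analogue of confinement to rectangles in Toom's model (see [CD]). We prove each of these in the form needed.

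### 1.5 Organization of the paper

Section 2 contains the proof of Theorem 1. Section 3, which does not depend on it, contains the covariance estimate and the proofs of Theorems 2 and 3 and Corollary 1. Theorems 4 and 5 are proved in Section 4.

## 2. Comparison with the process on an oriented tree

**Proof of Theorem 1.** Fix an end of $\mathbb T_b$, so that each site has one parent and $b$ children. Let $(\xi_t)$ be the process in which only children count toward the threshold, started from density $x$, and let $r_t$ be its density. By monotone coupling, $r_t\le\rho^x_t$.

The spin $\xi_t(u)$ depends only on the initial spins and Poisson clocks at $u$ and its descendants. The children of $0$ therefore have independent spins, each of mean $r_t$. Thus
$$
r_t'=-r_t+\lambda\,\mathbb P\big(\xi_t(0)=0,\ \text{at least $\theta$ children of $0$ are occupied}\big)\ge-r_t+\lambda\big(\mathrm{Bin}(b,r_t,\theta)-r_t\big).
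$$
By hypothesis, the right side is positive whenever $r_t=x$. So $r_t$ never falls below $x$.

For the second assertion, note that $\lambda/(1+\lambda)\ge\lambda_{\rm c}^{\rm MF}(b)$. By (1.3), the first assertion applies to $x=p_{\rm c}^{\rm MF}(b,\lambda/(1+\lambda))$. ∎

## 3. The regime of small λ

For $k\ge1$, let $c_k=c_k(t)$ be the covariance of $\eta_t(u)$ and $\eta_t(w)$ when $u$ and $w$ are at distance $k$. By symmetry it does not depend on the choice of the pair. We often omit $t$ from the notation.

The idea is that covariances relax at rate $2$, while $\rho$ cannot decay at a rate above $1$. Hence $\rho^{3/2}$ decays slowly enough to serve as a barrier for the covariances.

**Lemma 1.** *If $64b\lambda^2\le1$, then for all $p\in[0,1]$, $t\ge0$ and $k\ge1$,*
$$
c_k(t)\le b\,(8\lambda)^k\rho_t^{3/2}.
$$

**Proof.** Let $u,w$ be at distance $k\ge1$. Spins flip one at a time, and some automorphism exchanges $u$ and $w$. Therefore
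$$
\frac{d}{dt}\mathbb E[\eta(u)\eta(w)]=-2\,\mathbb E[\eta(u)\eta(w)]+2\lambda\,\mathbb E[I_u\,\eta(w)].
$$
Subtracting $(\rho^2)'$, computed from (1.1), gives
$$
c_k'=-2c_k+2\lambda\operatorname{Cov}(I_u,\eta(w)).
$$

If $k\ge2$, then (1.2) and Harris' inequality give
$$
\operatorname{Cov}(I_u,\eta(w))\le\operatorname{Cov}(N_u,\eta(w))=c_{k-1}+b\,c_{k+1}.
$$
If $k=1$, then, since $\theta\ge2$, a birth at $u$ requires an occupied neighbor other than $w$. Hence
$$
\operatorname{Cov}(I_u,\eta(w))\le\mathbb E[I_u\,\eta(w)]\le\sum_{v\sim u,\ v\ne w}\mathbb E[\eta(v)\eta(w)]=b\rho^2+b\,c_2.
$$
We now *define* $c_0=b\rho^2$; this is a convention, not the variance. The two cases then combine into
$$
c_k'\le-2c_k+2\lambda(c_{k-1}+b\,c_{k+1}),\qquad k\ge1. \tag{3.1}
$$

Put $\varphi_k=b(8\lambda)^k\rho^{3/2}$ for $k\ge0$. From $\rho'\ge-\rho$ we get $\varphi_k'\ge-\frac32\varphi_k$. For $k\ge1$ we also have
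$$
2\lambda(\varphi_{k-1}+b\,\varphi_{k+1})=\big(\tfrac14+16b\lambda^2\big)\varphi_k\le\tfrac12\varphi_k.
$$
So $(\varphi_k)$ satisfies the reverse of (3.1), and the differences $g_k=c_k-\varphi_k$ satisfy (3.1). Moreover $g_0\le0$ at all times because $\rho\le1$, and $g_k(0)\le0$ for $k\ge1$ because the initial spins are independent.

Let $m(t)=\sup_{k\ge0}\max\{g_k(t),0\}$, which lies in $[0,1]$. Integrating (3.1) for $g_k$ and taking the supremum over $k$ yields
$$
e^{2t}m(t)\le2\lambda\kappa\int_0^te^{2s}m(s)\,ds.
$$
By Gronwall's inequality, $m\equiv0$. ∎

We only need the case $k=2$, in the following form. If $\lambda\le A/b$ and $b\ge(8A)^2$, then Lemma 1 applies and gives
$$
\lambda b^2c_2\le64A^3\rho^{3/2}. \tag{3.2}
$$

**Proof of Theorem 2.** The hypothesis on $b$ implies $b\ge(8A)^2$. Since $\theta\ge2$,
$$
\mathbb E\,I_0\le\mathbb E\binom{N_0}{2}=\binom\kappa2(\rho^2+c_2)\le b^2(\rho^2+c_2).
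$$
Together with (1.1) and (3.2), this gives the closed inequality
$$
\rho'\le\rho\,\big(-1+Ab\rho+64A^3\sqrt\rho\,\big). \tag{3.3}
$$
When $\rho\le1/(2Ab)$ we have $Ab\rho\le\frac12$. Because $b\ge(8A)^5$, we then also have $64A^3\sqrt\rho\le\frac14$. Thus $\rho'\le-\rho/4$ in this range.

Suppose that (1.4) fails, so that $\rho_s<1/(2Ab)$ for some $s$. Then $\rho$ remains in this range, and $\rho_t\le e^{-(t-s)/4}$ for $t\ge s$. Consequently
$$
J=\int_0^\infty\big(Ab\rho_t+64A^3\sqrt{\rho_t}\,\big)\,dt<\infty.
$$
Integrating (3.3) gives $\rho_t\le e^Je^{-t}$ for all $t\ge0$, which is (1.5). The two alternatives are clearly incompatible.

We have shown that
$$
\mathcal D_A=\bigcup_{s\ge0}\big\{(\lambda,p)\in[0,A/b]\times[0,1]:\ \rho_s^p<1/(2Ab)\big\}.
$$
This set is open because $\rho_s^p$ is continuous in $(\lambda,p)$. To check the continuity, couple monotonically two processes with $\lambda_1\le\lambda_2$ and $p_1\le p_2$. By (1.1) and (1.2), the difference $d\ge0$ of their densities satisfies $d'\le\lambda_2-\lambda_1+\lambda_1\kappa d$. Hence
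$$
d_s\le\big(p_2-p_1+s(\lambda_2-\lambda_1)\big)e^{\lambda_1\kappa s}.
$$
Two arbitrary parameter pairs can each be compared with their coordinatewise maximum. ∎

*Remark on the case $\theta=1$.* In Lemma 1 the assumption $\theta\ge2$ was used only for $k=1$. For $\theta=1$ the source term $b\rho^2$ is replaced by one of order $\rho$, which $\rho^{3/2}$ does not dominate.

To locate the critical point, we replace the bound on $\mathbb E\,I_0$ used above by a two-sided approximation.

**Lemma 2.** *For all $\lambda$, $p$ and $t$,*
$$
\big|\mathbb P(N_0\ge\theta)-\mathrm{Poisson}(\kappa\rho,\theta)\big|\le b^2c_2+\kappa\rho^2.
$$

**Proof.** Let $X_1,\dots,X_\kappa$ be the spins of the neighbors of $0$ at time $t$. Let $Y_1,\dots,Y_\kappa$ be independent Bernoulli variables of mean $\rho$, independent of the process. With $Z_i=\sum_{j<i}X_j+\sum_{j>i}Y_j$, we have
$$
\mathbb P(Z_i+X_i\ge\theta)-\mathbb P(Z_i+Y_i\ge\theta)=\mathbb E\big[(X_i-\rho)\mathbf 1\{Z_i=\theta-1\}\big]=\operatorname{Cov}\big(X_i,\mathbf 1\{Z_i=\theta-1\}\big).
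$$
Both functions $z\mapsto z\pm\mathbf 1\{z=\theta-1\}$ are nondecreasing on the integers. Harris' inequality, applied conditionally on the $Y_j$, therefore bounds the absolute value of this covariance by $\operatorname{Cov}(X_i,Z_i)=(i-1)c_2$. The left sides telescope when summed over $i$, so
$$
\big|\mathbb P(N_0\ge\theta)-\mathrm{Bin}(\kappa,\rho,\theta)\big|\le\binom\kappa2c_2\le b^2c_2.
$$
Finally, each $Y_i$ can be coupled with a Poisson variable of mean $\rho$ so that the two differ with probability $\rho(1-e^{-\rho})\le\rho^2$. Doing this independently for all $i$ accounts for the term $\kappa\rho^2$. ∎

**Proof of Theorem 3.** Take $p=1$, $A=2\Phi_\theta$, $b\ge(8A)^2$ and $\lambda\le A/b$. Note that $0\le\mathbb P(N_0\ge\theta)-\mathbb E\,I_0\le\rho$ and $\lambda\kappa\le2A$. By (1.1), (3.2) and Lemma 2,
$$
\left|\frac{\rho'}{\rho}+1-\lambda\kappa\,\frac{\mathrm{Poisson}(\kappa\rho,\theta)}{\kappa\rho}\right|\le\lambda+64A^3\sqrt\rho+2A\rho. \tag{3.4}
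$$
For $\rho\le2A/b$, the right side is at most
$$
\varepsilon=\frac{A+4A^2}{b}+64A^3\sqrt{\frac{2A}b}=O(b^{-1/2}).
$$
Take $b$ so large that $\varepsilon<\frac12$ and $\gamma_*<\kappa$. Set $\lambda_\pm=(1\pm2\varepsilon)\Phi_\theta/\kappa$. Both numbers lie in $(0,A/b]$.

First let $\lambda=\lambda_-$. When $\rho\le2A/b$, (3.4) and the definition of $\Phi_\theta$ give $\rho'\le-\varepsilon\rho$. When $\rho>2A/b$, (1.1) gives $\rho'\le-\rho+\lambda\le-\rho/2$. Hence $\rho_t\le e^{-\varepsilon t}$ for all $t$.

Next let $\lambda=\lambda_+$. At the level $\rho=\gamma_*/\kappa$, which is at most $2A/b$, (3.4) gives $\rho'\ge\varepsilon\rho>0$. So $\rho_t$ never falls below this level.

Therefore $\lambda_-\le\lambda_{\exp}\le\lambda_{\rm c}\le\lambda_+$, and $b\lambda_\pm=\Phi_\theta+O(b^{-1/2})$. ∎

**Proof of Corollary 1.** Theorem 3 gives $0<\lambda_{\rm c}<A/b$ for large $b$. By Theorem 2, for $\lambda\le A/b$, dying out, dying out exponentially fast, and $(\lambda,p)\in\mathcal D_A$ are all equivalent. The set $\mathcal D_A$ is open, and it is preserved by decreasing either coordinate. Hence its section at $p=1$ is $[0,\lambda_{\rm c})$, and its section at any $\lambda\in[\lambda_{\rm c},A/b]$ is $[0,p_{\rm c}(\lambda))$. This proves the equalities and the survival statements.

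If $p<1/(2Ab)$, then (1.4) fails at $t=0$, which gives the lower bound on $p_{\exp}(\lambda)$.

For the upper bound we argue as in [FS1]. Dropping the threshold condition produces independent flips, so the upper invariant measure $\nu$ is dominated by the product measure with density $q=\lambda/(1+\lambda)$. By monotonicity, for every $t$ and every $\lambda\in[\lambda_{\rm c},A/b]$,
$$
\rho^q_t\ge\nu(\eta(0)=1)=\lim_{s\to\infty}\rho^1_s>0.
$$
Thus $p_{\rm c}(\lambda)\le q$. ∎

## 4. The regime of large λ

For a finite nonempty set $S$ of sites, the *hull* of $S$ is the smallest subtree containing $S$. Let $h(S)$ be its number of sites. A site with two neighbors in $S$ lies on the path between them, so births never change the hull.

**Lemma 3.** *The process started from a finite nonempty set $S$ stays in the hull of $S$. For every $\lambda$, it satisfies $\mathbb P(\eta_t\ne\emptyset)\le2^{h(S)}e^{-t}$.*

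**Proof.** The first claim was just explained, and it shows that the process is a finite Markov chain. Let $\mathcal L$ be its generator. For nonempty $\eta$ set $f(\eta)=2^{h(\eta)}$, and set $f(\emptyset)=0$. Births leave $f$ unchanged, and deaths cannot increase it.

If $h(\eta)\ge2$, the hull has at least two leaves. These are occupied, and a death at either one at least halves $f$. If $h(\eta)=1$, then $f$ drops to $0$ at rate $1$. In both cases $\mathcal Lf\le-f$. Hence $\mathbb P(\eta_t\ne\emptyset)\le\mathbb Ef(\eta_t)\le e^{-t}f(S)$. ∎

**Proof of Theorem 4.** Let $X$ be the restriction of $\eta_0$ to a finite ball centered at $0$. By the Feller property, it suffices to bound $\mathbb P(\eta_t(0)=1)$ for the process started from $X$, uniformly in the radius of the ball.

Starting from $X$, repeatedly add a site that has at least $\theta$ neighbors in the current set. This is bootstrap percolation. It stays within the hull of $X$, so it ends at a finite set $\overline X$. No site outside $\overline X$ has $\theta$ neighbors in $\overline X$, so the threshold contact process never leaves $\overline X$. In particular, if $0\notin\overline X$, then $0$ is never occupied.

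Otherwise, let $W$ be the connected component of $0$ in $\overline X$. When a site of $W\setminus X$ was added, it had at least $\theta$ edges to sites of $W$ that were already present. No edge is counted twice in this way, and $W$ has $|W|-1$ edges. Thus $\theta|W\setminus X|\le|W|-1$, and so
$$
|W\cap X|\ge(1-1/\theta)\,|W|. \tag{4.1}
$$
The sites outside $W$ that are adjacent to it remain vacant forever. Inside $W$, the process therefore evolves as if started from $X\cap W$. By Lemma 3,
$$
\mathbb P(\eta_t(0)=1\mid X)\le2^{|W|}e^{-t}.
$$

We now sum over the possible sets $W$. A subtree with $n$ sites that contains $0$ can be encoded by exploring it breadth first and recording, for each of its sites, which of the $\kappa$ neighbors are new sites of the subtree. The code is a binary word of length $\kappa n$ with $n-1$ ones. So there are at most $\binom{\kappa n}{n-1}\le(e\kappa)^n$ such subtrees. By a union bound over its subsets, each one satisfies (4.1) with probability at most $2^np^{(1-1/\theta)n}$. Hence
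$$
\mathbb P(\eta_t(0)=1)\le e^{-t}\sum_{n\ge1}\big(4e\kappa\,p^{1-1/\theta}\big)^n\le e^{-t},
$$
since $4e\kappa\,p^{1-1/\theta}\le4e/22<1/2$. ∎

**Proof of Theorem 5.** The lower bound follows from Theorem 4. For the upper bound, fix $\gamma>(\theta!)^{1/(\theta-1)}$ and let $x=\gamma\,b^{-\theta/(\theta-1)}$. As $b\to\infty$ we have $bx\to0$, and
$$
\frac{\mathrm{Bin}(b,x,\theta)}{x}\ge\binom b\theta x^{\theta-1}(1-x)^b\longrightarrow\frac{\gamma^{\theta-1}}{\theta!}>1.
$$
So for each large $b$, the hypothesis of the first part of Theorem 1 holds once $\lambda$ is large enough. This gives $p_{\rm c}(\infty)\le x$. Now let $\gamma$ decrease to $(\theta!)^{1/(\theta-1)}$. ∎

## References

**[BK]** Boutsikas, M. V. and Koutras, M. V. (2000) A bound for the distribution of the sum of discrete associated or negatively associated random variables. *Annals of Applied Probability* **10**, 1137–1150.

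**[CD]** Chatterjee, S. and Durrett, R. (2013) A first order phase transition in the threshold $\theta\ge2$ contact process on random $r$-regular graphs and $r$-trees. *Stochastic Processes and their Applications* **123**, 561–578.

**[FS1]** Fontes, L. R. and Schonmann, R. H. (2008) Threshold $\theta\ge2$ contact processes on homogeneous trees. *Probability Theory and Related Fields* **141**, 513–541. arXiv:math/0603109.

**[FS2]** Fontes, L. R. and Schonmann, R. H. (2008) Bootstrap percolation on homogeneous trees has 2 phase transitions. *Journal of Statistical Physics* **132**, 839–861.

**[Har]** Harris, T. E. (1977) A correlation inequality for Markov processes in partially ordered state spaces. *Annals of Probability* **5**, 451–454.

**[LeC]** Le Cam, L. (1960) An approximation theorem for the Poisson binomial distribution. *Pacific Journal of Mathematics* **10**, 1181–1197.

**[Lig1]** Liggett, T. M. (1985) *Interacting Particle Systems.* Springer.

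**[Lig2]** Liggett, T. M. (1999) *Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.* Springer.

**[Nam]** Nam, D. (2019) A discontinuous phase transition in the threshold-$\theta\ge2$ contact process on random graphs. arXiv:1907.05005.

**[New]** Newman, C. M. (1980) Normal fluctuations and the FKG inequalities. *Communications in Mathematical Physics* **74**, 119–128.

**[Pem]** Pemantle, R. (1992) The contact process on trees. *Annals of Probability* **20**, 2089–2116.

**[Rie]** Riedl, E. (2012) Largest and smallest minimal percolating sets in trees. *Electronic Journal of Combinatorics* **19**(1), P64.
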